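\documentclass[reqno,12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}
\numberwithin{equation}{section}

\title[A Rad\'o--Kneser--Choquet Theorem for Gradient Maps]
{A Rad\'o--Kneser--Choquet Theorem for Gradient Maps in Space and Univalence on Convex Rings without Level-Set Convexity}
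\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Rad\'o--Kneser--Choquet theorem is false for harmonic mappings of $\R^3$. We prove that it is true for harmonic gradients, and for gradients of solutions of every smooth elliptic equation
\[
a^{ij}(Du)u_{ij}=0.
\]
If $\Omega\subset\R^3$, $u\in C^2(\ol\Omega)$, and $Du$ maps $\partial\Omega$ homeomorphically onto a convex surface, then $Du$ is a diffeomorphism of $\Omega$. Nothing is assumed about injectivity or about the sign of $\det D^2u$ in the interior. A similar theorem holds in all dimensions $n\ge3$ when the Hessian is invertible with index one on the boundary. We also show that, for every such equation, the gradient of a capacitary solution on a convex ring in $\R^n$ is a global diffeomorphism and the Hessian has inertia $(1,n-1)$. This requires neither convexity of the level sets nor any structure condition on $a$. The proofs compare the multivalued Legendre transform of $u$ with a single-valued subsolution built from its branches.
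\end{abstract}

\maketitle

\section{Introduction}

Two theorems underlie the theory of planar harmonic mappings. Lewy's theorem \cite{Lewy1936} is local: an injective harmonic mapping has nonzero Jacobian. The Rad\'o--Kneser--Choquet theorem \cite{Rado,Kneser,Choquet} is global: a harmonic mapping of the disc that sends the circle homeomorphically onto a convex curve is a diffeomorphism. Only the second produces injectivity, and it has been extended to many planar elliptic equations; see for instance \cite{AN}. In space both statements are false. Wood \cite{Wood} disproved the first, and Melas \cite{Melas} and Laugesen \cite{Laugesen} disproved the second.

Lewy \cite{Lewy1968} discovered that the local theorem survives in $\R^3$ for gradients of harmonic functions. Gleason and Wolff \cite{GW} extended this to $\R^n$ when the Hessian has at most one negative eigenvalue everywhere. In dimension three, Li, Liu and Ma \cite{LLM} treated noncritical $p$-harmonic functions, and Liu and Shi \cite{LS} treated all equations
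\begin{equation}\label{eq:main}
a^{ij}(Du)u_{ij}=0\qquad\text{in }\Omega\subset\R^n.
\end{equation}
Iwaniec proposed carrying the planar theory over to harmonic gradients in $\R^3$; see \cite[Section~3]{Mat}. In this direction, Astala and Manojlovi\'c \cite{AM} proved a bi-Lipschitz theorem for quasiconformal harmonic gradients, and Qiu, Yan, Zhou and Zhu \cite{QYZZ} proved a Liouville theorem. These results concern entire functions, or else assume injectivity or a sign condition on the Hessian in the interior. To our knowledge, no counterpart of the Rad\'o--Kneser--Choquet theorem was known, even for the Laplace equation. The main purpose of this paper is to prove one.

The following assumptions are in force throughout. The dimension is $n\ge3$, and $\Omega$ is a bounded domain with $C^2$ boundary. The field $a$ is smooth on an open set $\mathcal U\subset\R^n$, with values in the positive definite part of the space $\Sym_n$ of symmetric matrices. A \emph{solution} is a function $u\in C^2(\ol\Omega)$ satisfying \eqref{eq:main} and $Du(\ol\Omega)\subset\mathcal U$. A matrix has inertia $(k,l)$ if it has $k$ positive and $l$ negative eigenvalues, and we call $l$ its index.

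\begin{theorem}[Rad\'o--Kneser--Choquet theorem for gradients]\label{thm:RKC}
Let $u$ be a solution in $\Omega\subset\R^3$. Suppose that $Du$ maps $\partial\Omega$ homeomorphically onto the boundary of a bounded convex domain $K$. Then
\[
\det D^2u\ne0\qquad\text{in }\Omega,
\]
and $Du$ is a $C^\infty$-diffeomorphism of $\Omega$ onto $K$.
\end{theorem}

Three comments are in order. First, $\Omega$ need not be convex, $K$ need not be smooth or strictly convex, and the Hessian may degenerate on $\partial\Omega$. Second, the theorem does not come from a minimum principle for $\det D^2u$. No such principle holds; see Remark~\ref{rem:torus}. Third, we use $C^2$ regularity up to the boundary, whereas the planar theorem needs only a continuous mapping. We do not know whether $u\in C^1(\ol\Omega)$ suffices.

The idea of the proof is to add up the branches of the multivalued Legendre transform with signs:
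\[
w(\xi)=-\sum_{Du(x)=\xi}\sgn\det D^2u(x)\,\bigl(x\cdot\xi-u(x)\bigr).
\]
The distributional Hessian of this sum is
\begin{equation}\label{eq:key}
D^2w=(Du)_*\bigl(-\cof D^2u\;dx\bigr).
\end{equation}
In dimension three, equation \eqref{eq:main} places $-\cof D^2u$ in a convex cone that depends only on $Du$, whatever the sign of the determinant. For the Laplacian this is the closed G\aa rding cone of $\sigma_2$. Hence $w$ is a single-valued subsolution of the Legendre-transformed equation. The strong maximum principle then forces every branch to coincide with $w$, so there is only one branch.

The same comparison applies to convex rings. Liu and Shi \cite{LS} showed that the gradient of a capacitary solution of \eqref{eq:main} is a diffeomorphism, provided that the solution has no critical points and that all its level sets are strictly convex. Convexity of the level sets is known for the Laplace and $p$-Laplace equations \cite{Gabriel,Lewis} and under structure conditions such as Korevaar's \cite{Korevaar}. Our second theorem shows that it is not needed.

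\begin{theorem}[Convex rings]\label{thm:ring}
Let $\Omega=\Omega_0\setminus\ol{\Omega_1}$, where $\Omega_1\Subset\Omega_0\subset\R^n$ are bounded convex domains with $C^2$ boundaries. Let $u$ be a solution with $u=0$ on $\partial\Omega_0$ and $u=1$ on $\partial\Omega_1$. Then $Du\neq0$ and $D^2u$ has inertia $(1,n-1)$ everywhere in $\Omega$, and $Du$ is a $C^\infty$-diffeomorphism onto its image. If both domains are strictly convex, then
\begin{equation}\label{eq:image}
Du(\Omega)=\{r\nu:\ |\nu|=1,\ \rho_0(\nu)<r<\rho_1(\nu)\},
\end{equation}
where $\rho_i(\nu)$ is the value of $|Du|$ at the point of $\partial\Omega_i$ at which $Du/|Du|=\nu$.
\end{theorem}

Here the signed sum is replaced by a mountain-pass value. A minimax of the same kind, applied to a generating function, gives a boundary criterion on arbitrary domains in all dimensions.

\begin{theorem}[Index one]\label{thm:index}
Let $u$ be a solution in $\Omega\subset\R^n$. Suppose that $Du$ is injective on $\partial\Omega$, that $Du(\Omega)\cap Du(\partial\Omega)=\emptyset$, and that $D^2u$ has inertia $(n-1,1)$ on $\partial\Omega$. Then $D^2u$ has inertia $(n-1,1)$ in $\Omega$, and $Du$ is a $C^\infty$-diffeomorphism onto its image.

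In particular, this holds if $Du|_{\partial\Omega}$ is a $C^1$ embedding onto the boundary of a bounded convex domain and $D^2u$ has index one at some point of $\partial\Omega$.
\end{theorem}

Changing the sign of $u$ covers inertia $(1,n-1)$. Our method says nothing about the remaining signatures, which first occur in dimension four.

Section~\ref{sec:prelim} fixes notation and studies the cone. Section~\ref{sec:comparison} reduces univalence to the construction of one subsolution. That construction is carried out in Sections~\ref{sec:three}, \ref{sec:ring} and \ref{sec:index} for the three theorems in turn. Section~\ref{sec:examples} gives examples.

\section{Preliminaries}\label{sec:prelim}

Since $Du(\ol\Omega)$ is compact, a partition of unity lets us assume $\mathcal U=\R^n$. Schauder theory gives $u\in C^\infty(\Omega)$. The class \eqref{eq:main} is preserved by linear changes of variables and by $u\mapsto-u$. We write
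\[
F=Du,\qquad H=D^2u,\qquad u^*=x\cdot Du-u,\qquad R=\{x\in\Omega:\det H\ne0\}.
\]
The linearized operator is
\[
\cL=a^{ij}(F)\partial_{ij}+b^k\partial_k,\qquad b^k=\frac{\partial a^{ij}}{\partial q_k}(F)\,u_{ij}.
\]
It is uniformly elliptic and has bounded coefficients. Differentiating \eqref{eq:main} and using $Du^*=Hx$, we find
\begin{equation}\label{eq:lin}
\cL F=0,\qquad \cL u^*=0 .
\end{equation}

The strong maximum principle and Hopf's lemma \cite[Chapter~3]{GT} are proved with smooth barriers, so they also apply to viscosity sub- and supersolutions. By strong unique continuation \cite{GL}, a nonaffine solution cannot agree with an affine function to infinite order at a point of $\Omega$. We shall also use the following four results.

\begin{theorem}[Gleason--Wolff \cite{GW}]\label{thm:GW}
Let $P$ be a homogeneous harmonic polynomial of degree at least three on $\R^n$, $n\geq3$. If $D^2P$ has at most one negative eigenvalue at every point, then after a rotation $P$ depends on two variables only.
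\end{theorem}

\begin{theorem}[Hardt, M. and T. Hoffmann-Ostenhof, Nadirashvili \cite{HHHN}]\label{thm:HHHN}
The critical set of a nonconstant solution of a linear elliptic equation with smooth coefficients and no zeroth-order term has locally finite $(n-2)$-dimensional Hausdorff measure.
\end{theorem}

\begin{theorem}[{see \cite[Section~9]{HL}}]\label{thm:HL}
Let $B$ be a smooth positive definite matrix field, and let $v\in L^1_{\mathrm{loc}}$ satisfy $B^{ij}v_{ij}\ge0$ in the sense of distributions. Then the function
\[
\xi\longmapsto\lim_{r\downarrow0}\operatorname*{ess\,sup}_{B_r(\xi)}v
\]
takes values in $[-\infty,\infty)$, is upper semicontinuous, equals $v$ almost everywhere, and satisfies the same inequality in the viscosity sense.
\end{theorem}

\begin{theorem}[{Kragh \cite[Theorem~1.1]{Kragh}}]\label{thm:Kragh}
Let $D\subset\R^n$ be a closed ball. Let $L\subset T^*D$ be a compact embedded exact Lagrangian that agrees with the zero section over a neighborhood of $\partial D$. Then for some $k$ there is a smooth function $S(\xi,y)$ on $D\times\R^{2k}$ with the following properties. Outside a compact set, $S$ equals a nondegenerate quadratic form in $y$ of index $k$. The set $\{D_yS=0\}$ is cut out transversally, and $(\xi,y)\mapsto(\xi,D_\xi S)$ maps it diffeomorphically onto $L$.
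\end{theorem}

The last result is needed only for Theorem~\ref{thm:index}.

For positive definite $A\in\Sym_n$, define
\[
\Gamma(A)=\bigl\{W\in\Sym_n:\ \tr(MAMW)\ge0\text{ for all }M\in\Sym_n\text{ with }\tr(AM)=0\bigr\}.
\]
This is a closed convex cone containing the positive semidefinite matrices. It expresses the inverse convexity that underlies the convex envelope method of Alvarez, Lasry and Lions \cite{ALL}. The condition $W\notin\Gamma(A)$ is open in $(A,W)$. We also set
\[
\cB(H,W)=\begin{pmatrix}H&-I\\-I&W\end{pmatrix}.
\]

\begin{lemma}\label{lem:cone}
Let $H,W\in\Sym_n$ and $\tr(AH)=0$.
\begin{enumerate}
\item[(a)] If $W\in\Gamma(A)$, then $\ind W\le1$ and $\tr(A^{-1}W)\ge0$.
\item[(b)] If $H$ is invertible and $\ind H=1$, then $H^{-1}\in\Gamma(A)$.
\item[(c)] If $n=3$, then $-\cof H\in\Gamma(A)$.
\item[(d)] If $W\notin\Gamma(A)$, then $\ind\cB(H,W)\ge2$.
\end{enumerate}
\end{lemma}

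\begin{proof}
Replacing $H$ by $A^{1/2}HA^{1/2}$ and $W$ by $A^{-1/2}WA^{-1/2}$, we may take $A=I$.

(a) In an eigenbasis of $W$, take $M=e_i\otimes e_j+e_j\otimes e_i$ with $i\ne j$. This shows that any two eigenvalues of $W$ have nonnegative sum.

(b) Let $H=\operatorname{diag}(\lambda_i)$ with $\lambda_1<0$, so that $|\lambda_1|=\sum_{j\ge2}\lambda_j$. Then
\[
\tr(M^2H^{-1})=\sum_{i<j}M_{ij}^2\Bigl(\frac1{\lambda_i}+\frac1{\lambda_j}\Bigr)+\sum_i\frac{M_{ii}^2}{\lambda_i}.
\]
Every term of the first sum is nonnegative. If $\tr M=0$, the second sum is nonnegative because
\[
M_{11}^2=\Bigl(\sum_{j\ge2}M_{jj}\Bigr)^2\le|\lambda_1|\sum_{j\ge2}\frac{M_{jj}^2}{\lambda_j}.
\]

(c) By continuity we may assume that $H$ is invertible. Since $\cof(-H)=\cof H$, we may also assume that $\ind H=1$. Then $-\cof H=|\det H|H^{-1}$, and (b) applies.

(d) Suppose first that $H$ is invertible. Then $\ind\cB=\ind H+\ind(W-H^{-1})$ and $\ind H\ge1$. If $\ind\cB\le1$, then $\ind H=1$ and $W\ge H^{-1}$, so $W\in\Gamma(I)$ by (b), contrary to assumption.

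If $H$ is singular and nonzero, choose an eigenvector $e$ with negative eigenvalue and a nonzero $v\in\ker H$. For large $t$, the vectors $(e,0)$ and $(tv,v)$ are negative and orthogonal for $\cB$. If $H=0$, then $\cB$ is negative definite on $\{(tv,v):v\in\R^n\}$ for large $t$.
\end{proof}

Convexity of the target has the following elementary consequences.

\begin{lemma}\label{lem:hopf}
Suppose that $F(\partial\Omega)=\partial K$, where $K$ is a bounded convex domain. Then $F(\Omega)\subset K$, and for some $c>0$,
\begin{equation}\label{eq:hopf}
\dist(F(x),\partial K)\ge c\dist(x,\partial\Omega)\qquad\text{in }\Omega.
\end{equation}
Moreover, $H$ is invertible at each point of $\partial\Omega$ at which $F|_{\partial\Omega}$ has rank $n-1$.
\end{lemma}

\begin{proof}
Let $\ell$ be an affine function with $|D\ell|=1$ and $\ell>0$ on $K$. Then $\cL(\ell\circ F)=0$, and $\ell\circ F$ is nonnegative and not identically zero on $\partial\Omega$. So $\ell\circ F>0$ in $\Omega$, and hence $F(\Omega)\subset K$. On compact subsets of $\Omega$, the functions $\ell\circ F$ therefore have a positive lower bound independent of $\ell$. Hopf's barrier gives $\ell\circ F\ge c\dist(\cdot,\partial\Omega)$ with $c$ independent of $\ell$, which is \eqref{eq:hopf}.

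For $x\in\partial\Omega$, choose $\ell$ vanishing at $F(x)$. Then $H(x)$ maps the tangent space of $\partial\Omega$ into $\ker D\ell$, and maps the normal to a vector outside $\ker D\ell$. The last assertion follows.
\end{proof}

\section{Comparison with the Legendre transform}\label{sec:comparison}

Let $V\subset\R^n$ be open. We call an upper semicontinuous function $w:V\to[-\infty,\infty)$ \emph{admissible} if $D^2\varphi(\xi)\in\Gamma(a(\xi))$ whenever a $C^2$ function $\varphi$ touches $w$ from above at $\xi$. All three theorems will be deduced from the following criterion.

\begin{proposition}\label{prop:criterion}
Let $u$ be a solution with $R\ne\emptyset$, and let $w$ be admissible on an open set containing $F(\Omega)$. Suppose that
\begin{enumerate}
\item[(i)] $\limsup_{x\to\partial\Omega}\bigl(w(F(x))-u^*(x)\bigr)\le0$;
\item[(ii)] $w(F(x))=u^*(x)$ for some $x\in\Omega$.
\end{enumerate}
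Then $w\circ F=u^*$ and $H$ has inertia $(n-1,1)$ throughout $\Omega$, and $F$ is a diffeomorphism onto its image.
\end{proposition}

We first show that admissible functions pull back to subsolutions, even across the singular set of $F$.

\begin{lemma}\label{lem:pullback}
If $w$ is admissible on an open set containing $F(\Omega)$, then $\cL(w\circ F)\ge0$ in the viscosity sense.
\end{lemma}

\begin{proof}
Let $w\circ F-\psi$ have a finite strict local maximum at $x_0$, where $\psi\in C^2$. Let $(x_\eps,\xi_\eps)$ maximize
\[
w(\xi)-\psi(x)-\frac{|\xi-F(x)|^2}{2\eps}
\]
over a small compact neighborhood of $(x_0,F(x_0))$, and put $p=(\xi_\eps-F(x_\eps))/\eps$. As usual \cite[Section~3]{CIL}, $x_\eps\to x_0$ and $\eps|p|^2\to0$ as $\eps\to0$. At $x_\eps$ we have $D\psi=Hp$.

Let $A=a(F(x_\eps))$ and $\tilde A=a(\xi_\eps)$. Since $\tr(AH)=0$, there is an invertible $M\in\Sym_n$ with $\tr(\tilde AM)=0$ and $|M-H|\le C\eps|p|+\eps$. The matrix $\sigma=M\tilde A^{1/2}$ is invertible, and
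\[
\eps^{-1}|\sigma-HA^{1/2}|^2\longrightarrow0 .
\]
Define $\varphi$ near $\xi_\eps$ by
\[
\varphi(\xi_\eps+\sigma s)=\psi(x_\eps+A^{1/2}s)+\frac{|\xi_\eps+\sigma s-F(x_\eps+A^{1/2}s)|^2}{2\eps}.
\]
Then $w-\varphi$ has a local maximum at $\xi_\eps$. Taking the Laplacian in $s$ at $s=0$ gives
\[
0\le\tr(M\tilde AM\,D^2\varphi)=A^{ij}\psi_{ij}-p\cdot A^{ij}F_{ij}+\eps^{-1}|\sigma-HA^{1/2}|^2.
\]
By \eqref{eq:lin}, $-p\cdot A^{ij}F_{ij}=b\cdot Hp=b\cdot D\psi$. Letting $\eps\to0$, we obtain $\cL\psi(x_0)\ge0$.
\end{proof}

The other ingredient is local. For harmonic functions it goes back to \cite{Lewy1968,GW}, and for $n=3$ it is close to the local theorem of \cite{LS}. We give a constant-rank proof in the tradition of \cite{CF}. For harmonic functions in $\R^3$, a sharp inequality for the eigenvalue used below appears in \cite{QYZZ}.

\begin{lemma}\label{lem:local}
If $R\neq\emptyset$ and $\ind H=1$ on $R$, then $R=\Omega$.
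\end{lemma}

\begin{proof}
Let $\lambda_1\le\dots\le\lambda_n$ be the eigenvalues of $a(F)H$. Their sum is zero, and $\lambda:=\lambda_2$ is positive on $R$. Constants below are uniform on compact subsets of $\Omega$.

\emph{Step 1: a differential inequality.} Suppose that $\psi\in C^2$ touches $\lambda$ from below at a point of $R$, and let $e$ be a unit eigenvector of $a(F)H$ for $\lambda$ there. We claim that at this point
\begin{equation}\label{eq:lambda}
a^{ij}(F)\psi_{ij}\le C\Bigl(1+\frac{|\partial_eH|}{|H|}\Bigr)E,\qquad E:=\lambda+|D\psi|.
\end{equation}
Choose affine coordinates in which the point is $0$, $a(F(0))=I$, $H(0)=\operatorname{diag}(\lambda_i)$, and $e$ is parallel to $e_2$. Differentiate \eqref{eq:main} once and twice in $x_2$. Since $Du_2(0)=\lambda e_2$, we get
\begin{equation}\label{eq:diff}
\Delta u_2=O(\lambda),\qquad\Delta u_{22}=O(\lambda+|Du_{22}|)\qquad\text{at }0.
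\end{equation}

The matrix $G=H-\psi\,a(F)^{-1}$ has at most one negative eigenvalue near $0$, and
\[
G(0)=\operatorname{diag}(-m,0,\mu_3,\dots,\mu_n),\qquad \mu_j\ge0,\qquad\sum_{j\ge3}\mu_j\le m .
\]
Here $m=\lambda-\lambda_1$, so $m\ge\lambda$ and $m\geq c|H|$. Write $G_{ij,k}=\partial_kG_{ij}(0)$. Then $G_{ij,k}=u_{ijk}+O(E)$ and $|G_{12,k}|\le|\partial_2H|+C\lambda$. Set
\[
v(x)=e_2+\frac1m\sum_{j\ge3}(G_{12,1}x_j-G_{12,j}x_1)e_j .
\]
The function $G(v,v)-G(v,e_1)^2/G_{11}$ is nonnegative near $0$ and vanishes at $0$. Its gradient vanishes there, so $G_{22,k}=0$ and $Du_{22}=O(E)$. Its Laplacian is nonnegative there, so
\begin{align*}
0&\le\Delta G_{22}+\frac4m\sum_{j\ge3}(G_{12,1}G_{2j,j}-G_{12,j}G_{2j,1})
+\frac2{m^2}\sum_{j\ge3}\mu_j(G_{12,1}^2+G_{12,j}^2)+\frac2m\sum_kG_{12,k}^2\\
&\le\Delta G_{22}+\frac4mG_{12,1}\Bigl(G_{12,1}+\sum_{j\ge3}G_{2j,j}\Bigr)
+\frac4m\sum_{j\ge3}G_{12,j}\bigl(G_{12,j}-G_{2j,1}\bigr)+\frac2mG_{12,2}^2 .
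\end{align*}
In the last line, the first bracket is $\Delta u_2-u_{222}+O(E)=O(E)$. The second bracket is $O(E)$ by the symmetry of $D^3u$. Also $G_{12,2}=u_{221}+O(E)=O(E)$. Finally, $\Delta G_{22}=-\Delta\psi+O(E)$ by \eqref{eq:diff}. This proves \eqref{eq:lambda}.

\emph{Step 2: points where $H\neq0$.} Let $Z=\{x\in\Omega:H(x)=0\}$. Theorem~\ref{thm:HHHN}, applied to a nonconstant $u_k$, shows that $\Omega\setminus Z$ is dense and connected. Suppose that $R\ne\Omega\setminus Z$. Then there is a ball $B\subset R$ with $\ol B\subset\Omega\setminus Z$ and a point $x_0\in\partial B\setminus R$. At $x_0$ we have $\lambda_1<0=\lambda$. By \eqref{eq:lambda} and Hopf's lemma, $\lambda(x_0+t\nu)\ge ct$ for small $t>0$, where $\nu$ is the inner normal of $B$.

Along this line, first-order perturbation theory for the symmetric matrix $a^{1/2}Ha^{1/2}$ shows that the eigenvalues vanishing at $t=0$ have the form $\kappa_jt+o(t)$. All the $\kappa_j$ must be positive. Hence, for small $t<0$, the matrix $H$ is invertible and has index at least two. This contradiction shows that $R=\Omega\setminus Z$. In particular, $\ind H\le1$ everywhere.

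\emph{Step 3: points where $H=0$.} Suppose that $0\in Z$, and normalize $a(F(0))=I$. By strong unique continuation, the first nonaffine term in the Taylor expansion of $u$ is a nonzero homogeneous polynomial $P$ of some degree $d\ge3$. It is harmonic, and $\ind D^2P\le1$. By Theorem~\ref{thm:GW} we may assume that $P=\Re(c_0z^d)$, where $z=x_1+ix_2$. For small $r$, put
\[
\beta=|z|-\frac{|x|}{2n},\qquad\mathcal C=\{\beta\ge0,\ 0<|x|\le r\}.
\]
On $\mathcal C$ we have $a(F)H=D^2P+O(|x|^{d-1})$ and $|H|\ge c|x|^{d-2}$. Thus $\mathcal C\subset R$, and since $n\ge3$,
\begin{equation}\label{eq:small}
\lambda=O(|x|^{d-1}).
\end{equation}
It follows that $D^2P\,e=O(|x|^{d-1})$, so the $z$-component of $e$ is $O(|x|)$. Hence $|\partial_eH|\le C|x|^{d-2}\le C|H|$, and the coefficient in \eqref{eq:lambda} is bounded on $\mathcal C$. We also have $a^{ij}(F)\beta_{ij}\ge\frac1{2|x|}-C$ on $\mathcal C$.

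Choose $\kappa>0$ with $\kappa\beta\le\lambda$ on $\mathcal C\cap\{|x|=r\}$. A negative minimum of $\lambda-\kappa\beta$ on $\ol{\mathcal C}$ would lie in the interior of $\mathcal C$. There \eqref{eq:lambda} would give $\kappa(\frac1{2|x|}-C)\le C\kappa$, which is false for small $r$. So $\lambda\ge\kappa\beta$ on $\mathcal C$, contradicting \eqref{eq:small}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:criterion}]
By Lemma~\ref{lem:pullback} and \eqref{eq:lin}, $w\circ F-u^*$ is a subsolution for $\cL$. By (i) and (ii), it attains a nonnegative maximum in $\Omega$. It is therefore constant, and by (ii) it is zero.

Let $x\in R$. Near $F(x)$ we then have $w=u^*\circ F^{-1}$, where $F^{-1}$ is the local inverse at $x$. Hence
\[
Dw(F(x))=x,\qquad D^2w(F(x))=H(x)^{-1}.
\]
The first identity shows that $F$ is injective on $R$. The second, together with Lemma~\ref{lem:cone}(a) and \eqref{eq:main}, shows that $\ind H=1$ on $R$. By Lemma~\ref{lem:local}, $R=\Omega$.
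\end{proof}

\section{The Rad\'o--Kneser--Choquet theorem in dimension three}\label{sec:three}

Let $u$ be as in Theorem~\ref{thm:RKC}. By Lemma~\ref{lem:hopf}, $F:\Omega\to K$ is proper. Its degree is $\pm1$, because the boundary map is a homeomorphism. Replacing $u$ by $-u$ if necessary, we assume that the degree is $-1$. For each regular value $\xi\in K$, define
\[
w_0(\xi)=-\sum_{F(x)=\xi}\sgn\det H(x)\;u^*(x).
\]
The coefficients $-\sgn\det H(x)$ add up to $1$. By the area formula, $w_0\in L^1(K)$. Let
\[
w(\xi)=\lim_{r\downarrow0}\operatorname*{ess\,sup}_{B_r(\xi)}w_0 .
\]

\begin{lemma}\label{lem:sum}
The function $w$ is admissible on $K$ and equals $w_0$ almost everywhere.
\end{lemma}

\begin{proof}
Let $\chi\in C_c^\infty(K)$, so that $\chi\circ F$ has compact support in $\Omega$. The rows of $\cof H$ are divergence free, and $(\cof H)D(\chi\circ F)=\det H\,(D\chi)\circ F$. Hence, for $\phi\in C^\infty(\Omega)$,
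\[
\int_\Omega\phi\,\chi_i(F)\det H=-\int_\Omega(\cof H)_{ik}\,\phi_k\,\chi(F).
\]
Apply this first to $\phi=u^*$ and $\chi_j$, noting that $(\cof H)Du^*=(\det H)x$, and then to $\phi=x_i$ and $\chi$. With the area formula we obtain
\[
\int_Kw_0\,\chi_{ij}=-\int_\Omega u^*\chi_{ij}(F)\det H=\int_\Omega x_i\,\chi_j(F)\det H=-\int_\Omega(\cof H)_{ij}\,\chi(F).
\]
This is \eqref{eq:key}.

Fix $\xi_0\in K$ and an invertible $M_0\in\Sym_3$ with $\tr(a(\xi_0)M_0)=0$. Put
\[
M=M_0-\tfrac13\tr(aM_0)\,a^{-1},\qquad B=MaM .
\]
Then $\tr(aM)=0$, and $B$ is smooth and positive definite near $\xi_0$. By \eqref{eq:key} and Lemma~\ref{lem:cone}(c), $B^{ij}\partial_{ij}w_0$ is a nonnegative measure. Theorem~\ref{thm:HL} shows that $w=w_0$ almost everywhere near $\xi_0$, and that $\tr(M_0a(\xi_0)M_0D^2\varphi(\xi_0))\ge0$ for every $\varphi$ touching $w$ from above at $\xi_0$. Invertible matrices are dense among those with $\tr(a(\xi_0)M_0)=0$, so $w$ is admissible.
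\end{proof}

We next determine the boundary behavior of $w$. This needs an argument, since the number of branches could be unbounded near $\partial K$.

\begin{lemma}\label{lem:boundary}
If $x_0\in\partial\Omega$, then $\limsup_{\xi\to F(x_0)}w(\xi)\le u^*(x_0)$.
\end{lemma}

\begin{proof}
Let $\mathcal M=(a^{-1})_{ij}(\xi)\partial_{ij}$. By Lemma~\ref{lem:cone}(a), $\mathcal Mw\ge0$ in the viscosity sense. Let $B_1(\zeta)$ be an exterior ball of $K$ at $F(x_0)$. Given $\eps>0$, set
\[
\Psi(\xi)=u^*(x_0)+\eps+N\bigl(1-|\xi-\zeta|^{-s}\bigr).
\]
Choose $s$ and then $N$ so large that $\mathcal M\Psi\le0$ on $\ol K$ and $\Psi\circ F>u^*$ on $\partial\Omega$. It suffices to prove that the subsolution $v=(w-\Psi)^+$ vanishes.

Let $K_\delta=\{\xi\in K:\dist(\xi,\partial K)<\delta\}$, and let $\omega(\delta)$ be the supremum of the oscillations of $u^*$ on the fibers $F^{-1}(\xi)$ with $\xi\in K_\delta$. Fibers over $\partial K$ are single points, so $\omega(\delta)\to0$ as $\delta\to0$. For small $\delta$ we also have $u^*<\Psi\circ F$ on $F^{-1}(K_\delta)$. Since the coefficients in $w_0$ add up to $1$,
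\[
v(\xi)\le\omega(\delta)\,\#F^{-1}(\xi)\qquad\text{for almost every }\xi\in K_\delta .
\]
The area formula and \eqref{eq:hopf} now give
\begin{equation}\label{eq:trace}
\int_{K_\delta}v\le\omega(\delta)\int_{F^{-1}(K_\delta)}|\det H|\le C\omega(\delta)\,\delta .
\end{equation}

Fix $\xi_1\in K$, and write $tK$ for the dilate of $K$ about $\xi_1$. Choose a smooth convex domain $K'$ with $(1-\delta)K\subset K'\subset K$. For $1-2\delta\le t\le1-\delta$, consider the Green function of $\mathcal M$ in $tK'$ with pole $\xi_1$. It is dominated by the Green function of a fixed large ball. An exterior ball barrier therefore bounds its normal derivative, and hence the Poisson kernel, independently of $t$ and of small $\delta$. Consequently
\[
v(\xi_1)\le C\int_{\partial(tK')}v\,dS .
\]
Averaging over $t$ and using \eqref{eq:trace}, we get $v(\xi_1)\le C\delta^{-1}\int_{K_{C\delta}}v$, which tends to zero with $\delta$.
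\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:RKC}]
Since $\partial K$ has positive area, the $C^1$ map $F|_{\partial\Omega}$ has rank two at some point $x_0$. By Lemma~\ref{lem:hopf}, $H(x_0)$ is invertible. So $R\ne\emptyset$, and $F$ is injective on a neighborhood of $x_0$ in $\ol\Omega$. The fiber over $F(x_0)$ is $\{x_0\}$, so all nearby fibers lie in this neighborhood. Thus $w_0$ has a single term near $F(x_0)$, and $w\circ F=u^*$ at the points of $\Omega$ near $x_0$.

This is condition (ii) of Proposition~\ref{prop:criterion}. Lemmas~\ref{lem:sum} and \ref{lem:boundary} supply the other hypotheses. Hence $F$ is a diffeomorphism onto its image, and the image is $K$ because the degree is nonzero.
\end{proof}

\begin{remark}\label{rem:torus}
The sign of $\det D^2u$ on the boundary does not determine its sign inside. In cylindrical coordinates $(r,z)$, use the Cauchy--Kovalevskaya theorem to find the axisymmetric harmonic function, defined near the circle $\{r=1,\ z=0\}$, with
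\[
u(r,0)=-2(r-1)+\tfrac12(r-1)^2+N(r-1)^3,\qquad u_z(r,0)=0 .
\]
By linearity, the neighborhood does not depend on $N$. On the circle, $D^2u$ has eigenvalues $1,1,-2$. On the boundary of the solid torus $(r-1)^2+z^2<N^{-2}$, the eigenvalues are $7,-5,-2$ up to $O(1/N)$.
\end{remark}

\section{The convex-ring theorem in arbitrary dimension}\label{sec:ring}

Let $u$ be as in Theorem~\ref{thm:ring}. We replace $u$ by $1-u$, so that $u=0$ on $\partial\Omega_1$ and $u=1$ on $\partial\Omega_0$. By Hopf's lemma, on $\partial\Omega_i$ the gradient is a positive multiple of the outer normal $\nu$ of the convex body $\Omega_i$. For $\xi\in\R^n$, define
\[
f_\xi(y)=u(y)-\xi\cdot y,\qquad c(\xi)=\inf_\gamma\max_\gamma f_\xi,\qquad w=-c,
\]
where $\gamma$ ranges over the paths in $\ol\Omega$ from $\partial\Omega_1$ to $\partial\Omega_0$. The function $w$ is Lipschitz. Since $u$ is not affine, the strong maximum principle and unique continuation show that $f_\xi$ has no local extremum in $\Omega$.

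For $t\le c(\xi)$, each component of $\{y\in\ol\Omega:f_\xi(y)<t\}$ therefore meets exactly one of $\partial\Omega_0$ and $\partial\Omega_1$. Let $U_i(\xi)$ be the union of the components of $\{f_\xi<c(\xi)\}$ that meet $\partial\Omega_i$.

\begin{lemma}\label{lem:pass}
For each $\xi$ there is a point
\[
y_0\in\bigl(\ol{U_0(\xi)}\cup\partial\Omega_0\bigr)\cap\bigl(\ol{U_1(\xi)}\cup\partial\Omega_1\bigr)
\]
with $f_\xi(y_0)=c(\xi)$. If $y_0\in\Omega$, then $Df_\xi(y_0)=0$. If $y_0\in\partial\Omega$, then $Df_\xi(y_0)$ is a nonnegative multiple of the outer normal of $\Omega$.
\end{lemma}

\begin{proof}
A Hausdorff limit of nearly optimal paths is a connected subset of $\{f_\xi\le c(\xi)\}$ meeting both boundary components. As $f_\xi$ has no interior local minimum, this set is covered by the two closed sets in the statement. So they have a common point $y_0$ on it. The relatively open set $U_i$ does not meet $\ol{U_{1-i}}\cup\partial\Omega_{1-i}$, so $f_\xi(y_0)=c(\xi)$.

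Near a regular interior point, a sublevel set is connected. Hence $Df_\xi(y_0)=0$ if $y_0\in\Omega$. Suppose that $y_0\in\partial\Omega_i$, so that $y_0\in\ol{U_{1-i}}$. If the last assertion failed, $f_\xi$ would have negative derivative in some direction pointing strictly out of $\Omega$. Segments in that direction would join all points of $\{f_\xi<c(\xi)\}$ near $y_0$ to $\partial\Omega_i$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:ringadm}
The function $w$ is admissible on $\R^n$.
\end{lemma}

\begin{proof}
Suppose that $\varphi\ge w$ on a ball $B$, with equality at its center $\xi_0$, and that $W=D^2\varphi(\xi_0)\notin\Gamma(a(\xi_0))$. Put $g(\xi,y)=f_\xi(y)+\varphi(\xi)$ on $B\times\ol\Omega$. Let $O_i$ be the set of pairs $(\xi,y)$ such that $y$ can be joined to $\partial\Omega_i$ within $\{g(\xi,\cdot)<0\}$. Since $-\varphi\le c$, the set $\{g<0\}$ is the disjoint union of the relatively open sets $O_0$ and $O_1$.

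Let $y_0$ be given by Lemma~\ref{lem:pass} for $\xi_0$, and let $z_0=(\xi_0,y_0)$. Then $g(z_0)=0$ and
\begin{equation}\label{eq:both}
z_0\in\ol{O_0}\cap\ol{O_1}.
\end{equation}
Indeed, $z_0\in\ol{O_i}$ is clear if $y_0\in\ol{U_i(\xi_0)}$. If $y_0\in\partial\Omega_i$, it holds because $W$ is not positive semidefinite, so that $g(\cdot,y_0)$ takes negative values arbitrarily near $\xi_0$.

We contradict \eqref{eq:both} by showing that all points of $\{g<0\}$ close to $z_0$ lie in one component. Choose $C^2$ coordinates in which $z_0=0$ and $B\times\ol\Omega$ is locally the whole space or a closed half-space. Below, $r$ is a small fixed number, $g(z)<0$, and $|z|$ is much smaller than $r$.

Suppose that $Dg(0)\ne0$. By Lemma~\ref{lem:pass}, $Dg(0)$ is not a positive multiple of the inner normal. So there is a unit vector $v$ pointing into the domain with $Dg(0)\cdot v<0$. The segment from $z$ to $z+rv$ lies in $\{g<0\}$, and it ends in a fixed ball about $rv$ on which $g<0$.

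Suppose that $Dg(0)=0$. Then $F(y_0)=\xi_0$, and $D^2g(0)$ is congruent to $\cB(H(y_0),W)$. By Lemma~\ref{lem:cone}(d), it is negative definite on a two-plane $\Pi$. Choose a unit vector $v\in\Pi$, parallel to the boundary if there is one. The function $t\mapsto g(z+tv)$ is concave on $[-r,r]$, so it is negative on $[0,r]$ or on $[-r,0]$. Hence $z$ is joined within $\{g<0\}$ to $rv$ or to $-rv$. These two points are joined by a half-circle in $\Pi$ that lies in the domain and on which $g<0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ring}]
Let $m_i(\xi)=\min_{\partial\Omega_i}f_\xi$, so that $c\ge\max(m_0,m_1)$. If $x\in\partial\Omega_i$ and $\xi=F(x)$, then $\xi$ is an outer normal of the convex body $\Omega_i$ at $x$. So $m_i(\xi)=f_\xi(x)=-u^*(x)$, and therefore
\[
w\circ F\le u^*\qquad\text{on }\partial\Omega .
\]
This is condition (i) of Proposition~\ref{prop:criterion}.

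Consider the open set $O=\{c>\max(m_0,m_1)\}$. It does not contain $0$, since $c(0)=m_0(0)=1$. Let $h_i$ be the support function of $\Omega_i$. For a unit vector $\nu$, the point
\[
\xi_\nu=\frac{\nu}{h_0(\nu)-h_1(\nu)}
\]
satisfies $m_0(\xi_\nu)=m_1(\xi_\nu)$. Hence $f_{\xi_\nu}>m_0(\xi_\nu)$ in $\Omega$. Every path meets the compact set $\{u=1/2\}$, so $\xi_\nu\in O$.

Let $\xi\in O$, and let $y_0$ be given by Lemma~\ref{lem:pass}. We claim that $y_0\in\Omega$. If $y_0\in\partial\Omega_i$, then $\xi$ is normal to $\partial\Omega_i$ at $y_0$. Since $f_\xi(y_0)>m_i(\xi)$, we have $\xi=-|\xi|\nu(y_0)$, and $y_0$ maximizes $f_\xi$ on $\partial\Omega_i$. For $i=1$, the vector $Df_\xi(y_0)=(|Du|+|\xi|)\nu$ points into $\Omega$, contrary to Lemma~\ref{lem:pass}. For $i=0$, we get $c(\xi)=\max_{\partial\Omega_0}f_\xi$. But $f_\xi$ is strictly smaller than this number on $\partial\Omega_1$, in $\Omega$, and at its minimum points on $\partial\Omega_0$. A path through $\Omega$ to such a point contradicts the definition of $c(\xi)$.

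Thus $y_0\in\Omega$, $F(y_0)=\xi$, and $u^*(y_0)=w(\xi)$. This gives condition (ii). It also shows that $O\subset F(\Omega)$, so $R\ne\emptyset$ by Sard's theorem. Proposition~\ref{prop:criterion} now yields the diffeomorphism and the inertia. Moreover, $F$ has no zero in $\Omega$, since at a zero we would have $-u=u^*=w(0)=-1$.

Finally, let the domains be strictly convex. Then $F(\partial\Omega_i)$ is the radial graph of $\rho_i$. Hopf's lemma at the two minimum points of $f_{\xi_\nu}$ gives $\rho_0(\nu)<|\xi_\nu|<\rho_1(\nu)$. So the two graphs are nested, and their complement has three components. The bounded open set $F(\Omega)$ has its boundary in these graphs, contains $\xi_\nu$, and omits $0$. It is therefore the middle component. Returning to the original $u$ gives \eqref{eq:image}.
\end{proof}

\section{Gradient maps of index one in arbitrary dimension}\label{sec:index}

On a general domain there are no distinguished endpoints for a mountain pass. We use instead the minimax graph selector of Chaperon and Sikorav \cite{Chaperon}, and we show that it is admissible.

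\begin{proof}[Proof of Theorem~\ref{thm:index}]
The second assertion follows from the first by Lemma~\ref{lem:hopf}, since $\partial\Omega$ is then connected. We prove the first.

\emph{Step 1: the selector.} Let $V$ be the component of $\R^n\setminus F(\partial\Omega)$ containing $F(\Omega)$. The map $F:\Omega\to V$ is proper. Fibers over $F(\partial\Omega)$ are single points at which $H$ is invertible of index one. So nearby fibers have at most one point, and the degree is $-1$. Hence $F(\Omega)=V$, and outside a compact set $E\subset V$ each fiber is a single point at which $H$ is invertible of index one. On $V\setminus E$, the function $w_0=u^*\circ F^{-1}$ satisfies $Dw_0=F^{-1}$, and it is admissible by Lemma~\ref{lem:cone}(b).

Choose an open set $V'$ with $E\subset V'\Subset V$, a domain $\Omega'\Subset\Omega$ containing $F^{-1}(\ol{V'})$, and $\theta\in C_c^\infty(V)$ equal to $1$ near $F(\ol{\Omega'})$. The set
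\[
L=\{(F(x),x):x\in\Omega'\}\cup\{(\xi,D(\theta w_0)(\xi)):\xi\in\R^n\setminus E\}
\]
is an embedded exact Lagrangian, with primitive $u^*$ on the first piece and $\theta w_0$ on the second. It is the zero section outside a compact set. Apply Theorem~\ref{thm:Kragh} over a large ball, and put $f=-S$. Each $x\in\Omega'$ corresponds to a point $z(x)=(F(x),y(x))$ with
\begin{equation}\label{eq:gen}
Df(z(x))=(-x,0).
\end{equation}
After adding a constant to $f$, we have $f(z(x))=-u^*(x)$.

Write $f_\xi=f(\xi,\cdot)$, use homology with $\mathbb Z_2$ coefficients, and fix a large number $T$. Let $c(\xi)$ be the infimum of those $t$ for which the generator of $H_k(\R^{2k},\{f_\xi<-T\})$ is represented in $\{f_\xi<t\}$. Then $c$ is Lipschitz, and $c(\xi)$ is a critical value of $f_\xi$. In particular, $c=-w_0$ on $V'\setminus E$. Define $w=-c$ on $V'$ and $w=w_0$ on $V\setminus E$. Then $w\circ F=u^*$ near $\partial\Omega$. By Proposition~\ref{prop:criterion}, it remains to prove that $w$ is admissible on $V'$.

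\emph{Step 2: indices.} Let $\iota:\R^n\to\R^n\times\R^{2k}$ be the inclusion. Differentiating \eqref{eq:gen} gives $D^2f\,Dz=-\iota$. Together with transversality, this shows that $Q=D^2f(z(x))$ is invertible and that $\iota^TQ^{-1}\iota=-H(x)$. The index $j$ of $Q$ is constant on $\Omega'$.

For $W\in\Sym_n$, compute the index of the quadratic form
\[
Q(\zeta,\zeta)+2p\cdot(\iota^T\zeta-\eta)+W(\eta,\eta)
\]
in two ways: by treating $p$ as a Lagrange multiplier, and by completing the square in $\zeta$. Doing the same with $\eta=0$, we obtain
\[
n+\ind(Q+\iota W\iota^T)=j+\ind\cB(H,W),\qquad n+\ind D_y^2f=j+\ind H .
\]
The corresponding nullities are equal. Over $V'\setminus E$, the function $f_\xi$ has a single critical point. It is nondegenerate, so its index is $k$. Hence $j=n+k-1$, and
\begin{equation}\label{eq:indices}
\ind D_y^2f=k-1+\ind H,\qquad\ind(Q+\iota W\iota^T)=k-1+\ind\cB(H,W).
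\end{equation}
If $\xi\in V'$ is a regular value of $F$, then $f_\xi$ is thus a Morse function with all indices at least $k$. It follows that
\begin{equation}\label{eq:vanish}
H_i(\{f_\xi<t\},\{f_\xi<-T\})=0\qquad\text{for }i<k\text{ and }t>-T.
\end{equation}
Regular values are dense, singular chains are compact, and $f_\xi$ depends continuously on $\xi$ in the uniform norm. So \eqref{eq:vanish} holds for all $\xi\in V'$.

\emph{Step 3: admissibility.} Suppose that $\varphi$ touches $w$ from above at $\xi_0\in V'$ and that $D^2\varphi(\xi_0)\notin\Gamma(a(\xi_0))$. Replace $\varphi$ by its second-order Taylor polynomial plus a small positive multiple of $|\xi-\xi_0|^2$, and then add a small generic linear function. On a small ball $B\Subset V'$ we then have three properties. First, $D^2\varphi\notin\Gamma(a(\xi))$ for all $\xi\in B$. Second, $c+\varphi$ attains its minimum $m$ over $\ol B$ at some $\xi_1\in B$. Third, $g=f+\varphi$ is a Morse function on $X=B\times\R^{2k}$; this is Sard's theorem for $x\mapsto x-D\varphi(F(x))$. By \eqref{eq:indices} and Lemma~\ref{lem:cone}(d), all critical points of $g$ have index at least $k+1$.

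Let $U=\{g<m\}$ and $U^-=\{g<-T\}$. Represent the generator of $H_k(X,U^-)$ by a relative cycle in the fiber over $\xi_1$ on which $g<m+\eps$. After a small perturbation in $X$, this cycle misses the stable manifolds of the flow of $-Dg$, since they have codimension at least $k+1$. The flow, stopped at level $m-\eps$, then carries the cycle into $U$. For small $\eps$ the trajectories stay in $X$. Indeed, $|Dg|\ge C^{-1}|g-m|^{1/2}$ near level $m$ and near the fiber over $\xi_1$, so their lengths are $O(\sqrt\eps)$. Hence the map
\begin{equation}\label{eq:map}
H_k(U,U^-)\longrightarrow H_k(X,U^-)
\end{equation}
is nonzero.

We now compute \eqref{eq:map} fiberwise. Let $Y$ be $U$ or $X$, and let $\pi:Y\setminus U^-\to B$ be the projection. By Poincar\'e duality, the stalk of the sheaf $R^q\pi_!\mathbb Z_2$ at $\xi$ is
\[
H_c^q(Y_\xi\setminus U_\xi^-)\cong H_{2k-q}(Y_\xi,U^-_\xi),
\]
which vanishes for $q>k$ by \eqref{eq:vanish}. Put $\mathcal H_Y=R^k\pi_!\mathbb Z_2$. In top degree, the Leray spectral sequence with compact supports \cite{Iversen} gives isomorphisms
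\[
H_k(Y,U^-)\cong H_c^{n+k}(Y\setminus U^-)\cong H_c^n(B;\mathcal H_Y),
\]
compatible with the inclusion $U\subset X$. Since $c+\varphi\ge m$ on $B$, no fiber of $U$ carries the generator. So $\mathcal H_U\to\mathcal H_X$ vanishes on every stalk, and \eqref{eq:map} is zero. This contradiction completes the proof.
\end{proof}

\section{The \texorpdfstring{$p$}{p}-Laplace and minimal surface equations}\label{sec:examples}

\subsection{The \texorpdfstring{$p$}{p}-Laplace equation}

For $1<p<\infty$, the coefficient $a(q)=I+(p-2)|q|^{-2}q\otimes q$ is analytic and positive definite on $\R^n\setminus\{0\}$. Solutions without critical points are analytic, so Theorem~\ref{thm:RKC} gives a global companion to the theorem of Li, Liu and Ma \cite{LLM}.

\begin{corollary}
Let $u\in C^2(\ol\Omega)$ be $p$-harmonic in $\Omega\subset\R^3$, with $Du\ne0$ on $\ol\Omega$ if $p\ne2$. If $Du$ maps $\partial\Omega$ homeomorphically onto the boundary of a bounded convex domain $K$, then $Du:\Omega\to K$ is a real-analytic diffeomorphism.
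\end{corollary}

\subsection{The minimal surface equation}

Here $a(q)=I-(1+|q|^2)^{-1}q\otimes q$. Central projection of the open upper hemisphere turns the Gauss map of a graph into $-Du$, and it turns geodesically convex sets into convex sets.

\begin{corollary}
Let $\Sigma\subset\R^4$ be the minimal graph of a function $u\in C^2(\ol\Omega)$, where $\Omega\subset\R^3$. Suppose that the Gauss map sends $\partial\Sigma$ homeomorphically onto the boundary of a geodesically convex domain compactly contained in the open upper hemisphere. Then the Gauss map is injective on $\Sigma$, and the Gauss--Kronecker curvature has no interior zero.
\end{corollary}

\subsection{Rings outside Korevaar's class}

On convex rings, the two equations above were treated in \cite{LS} through the convexity of their level sets. For an isotropic coefficient with tangential eigenvalue $A(\mu)$ and radial eigenvalue $B(\mu)$, where $\mu=|q|$, Korevaar's condition \cite{Korevaar} asks that $\sqrt{A/B}$ be convex. It fails for $\Delta u+\Delta_4u=0$, where $\sqrt{A/B}=1-\mu^2+O(\mu^4)$. It also fails for the maximal surface equation in Minkowski space, where $\sqrt{A/B}=\sqrt{1-\mu^2}$. Theorem~\ref{thm:ring} covers both, as well as anisotropic minimal surface equations.

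\begin{corollary}
Let $\Phi\in C^\infty(\mathcal U)$ satisfy $D^2\Phi>0$, and let $\Omega$ be a ring as in Theorem~\ref{thm:ring}. Suppose that $u\in C^2(\ol\Omega)$ satisfies $Du(\ol\Omega)\subset\mathcal U$ and
\[
\operatorname{div}\bigl(D\Phi(Du)\bigr)=0,\qquad u|_{\partial\Omega_0}=0,\qquad u|_{\partial\Omega_1}=1 .
\]
Then $(-1)^{n-1}\det D^2u>0$ in $\Omega$, and $Du$ is a diffeomorphism onto its image.
\end{corollary}

\end{document}
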